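# Convex Matroid Optimization Below the Zonotope Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the maximization of a convex function of $d$ linear criteria over the bases of a matroid of rank $r$ on $n$ elements. For fixed $d\ge3$, known methods examine on the order of $n^{2d-2}$ candidates. We solve the problem in time $O(n^{2d-8/3})$ for every matroid and $O(n^dr^d)$ for representable ones. For bounded rank we show that the worst-case number of candidates is $\Theta(n^{d-1})$.

## 1 Introduction

Let $M$ be a matroid of rank $r\ge1$ on $N:=\{1,\dots,n\}$, let $w:N\to\mathbb R^d$, and write $w(J):=\sum_{j\in J}w(j)$. Let $c:\mathbb R^d\to\mathbb R$ be convex. Onn [16] introduced the following problem.

**Convex matroid optimization.** Among all bases $B$ of $M$, find one for which $c(w(B))$ is largest.

The optimum is attained at a vertex of the polytope
$$\mathcal P^M_w:=\operatorname{conv}\{w(B): B\text{ a basis of }M\}\subset\mathbb R^d,$$
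so the task is to count and list these vertices. Three special cases set the scene.

**Example 1.1 Two criteria.** For $d=2$ this is parametric matroid optimization. Dey [7] proved that $\mathcal P^M_w$ has $O(nr^{1/3})$ vertices, and Eppstein [9] showed that this order is attained.

**Example 1.2 Uniform matroids.** This case covers the quadratic assignment and clustering problems of [16]. The vertices correspond to the $r$-sets of the points $w(j)$, of which there are $O(n^{\lfloor d/2\rfloor}r^{\lceil d/2\rceil})$ by Clarkson and Shor [6].

**Example 1.3 Spanning trees.** For a graph with $m$ edges and $v$ nodes, the vertices include the extreme supported points of the $d$-criteria spanning tree problem. The known bound is $O(m^{2d-2})$; see Seipp [19]. Theorem 1.5 below gives $O((mv)^{d-1})$.

Onn [16] refined $\mathcal P^M_w$ by a zonotope with $O(n^{2d-2})$ vertices and solved the problem with $O(n^{2d-1}\log n)$ operations. His method was extended beyond matroids in [17, 10]. Hausbrandt and Ruzika [11] saved a factor of about $n$ by moving between adjacent cells of the corresponding hyperplane arrangement. These algorithms visit every cell. For general matroids and $d\ge3$, we know of no earlier bound below $n^{2d-2}$, either on the running time or on the number of vertices.

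As in [16], $M$ is given by an independence oracle and $c$ by an evaluation oracle. We count real arithmetic operations and oracle queries, and implied constants depend only on $d$. Our main result is the following.

**Theorem 1.4** *For fixed $d\ge3$, convex matroid optimization can be solved with the following numbers of operations and queries:*

1. *$O(n^{2d-3}(r^{1/3}+\log n))$, and hence $O(n^{2d-8/3})$, for every matroid;*
2. *$O(n^dr^d)$ if $M$ is representable over some field (no representation need be given);*
3. *$O(n^dr^{12d^2})$ for every matroid.*

It rests on three bounds on the number of vertices.

**Theorem 1.5** *For fixed $d\ge2$, the number of vertices of $\mathcal P^M_w$ is*

1. *$O(n^{2d-3}r^{1/3})$ for every matroid;*
2. *$O(n^{d-1}r^{d-1})$ if $M$ is representable over some field;*
3. *$O(n^{d-1}r^{12d^2})$ for every matroid.*

The first bound is a short deduction from Dey's theorem, although the matching algorithm needs more work. The other two halve the exponent of $n$, and the next theorem shows that this exponent cannot be lowered further.

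**Theorem 1.6** *Fix $d\ge2$. For all $n\ge r\ge d-1$ there are a representable matroid $M$ with at most $n$ elements and rank at most $r$, and a weighting $w$, such that $\mathcal P^M_w$ has $\Omega(n^{d-1}r^{(d-1)/3})$ vertices. Every deterministic algorithm needs that many evaluations of $c$ in the worst case.*

So for every fixed rank $r\ge d-1$, the maximum number of vertices is $\Theta(n^{d-1})$, and Theorem 1.4 is within a factor $O(n)$ of optimal. For unrestricted rank, the lower bound $\Omega(n^{d-1})$ noted in [16] rises to $\Omega(n^{4(d-1)/3})$.

We do not determine the dependence on $r$. We expect the bound of Theorem 1.6 to be the true order, as it is for $d=2$, but have not proved this. For $r$ proportional to $n$, the exponent is only known to lie between $4(d-1)/3$ and $2d-8/3$. We also do not know whether Theorem 1.5(2) needs representability.

## 2 Proof of the vertex bounds

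Write $\operatorname{cl}$ for closure in $M$. Call $(i,j)$ an *exchange pair* of a basis $B$ if $i\in B$, $j\notin B$, and $B-i+j$ is a basis. Adjacent vertices of the basis polytope of $M$ differ by one exchange [16, Proposition 2.2]. Since $\mathcal P^M_w$ is a linear image of that polytope, every basis $B$ satisfies
$$\mathcal P^M_w\subseteq w(B)+\operatorname{cone}\{w(j)-w(i):(i,j)\text{ an exchange pair of }B\}.\tag{1}$$

Call $w$ *generic* if its $nd$ coordinates are algebraically independent. Then distinct sets have distinct weights. Moreover, the differences $w(i)-w(j)$ along any forest on $N$ with at most $d$ edges are linearly independent.

**Proposition 2.1** *Let $\tilde w$ be generic and sufficiently close to $w$. Then every vertex of $\mathcal P^M_w$ equals $w(B)$ for a basis $B$ such that $\tilde w(B)$ is a vertex of $\mathcal P^M_{\tilde w}$.*

*Proof.* Let $a$ be uniquely maximized over $\mathcal P^M_w$ at the vertex $u$. For $\tilde w$ close to $w$, every basis maximizing $a\cdot\tilde w(B)$ has $w(B)=u$. One such basis gives a vertex of $\mathcal P^M_{\tilde w}$. □

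Given $a\ne0$, call $a\cdot w(j)$ the *value* of $j$, and call a basis *optimal* if its total value is maximum. The *tie classes* $T_1,\dots,T_t$ are the maximal sets of at least two elements of equal value, listed by decreasing value.

**Proposition 2.2** *Let $w$ be generic and $a\neq0$. Then $\sum_s(|T_s|-1)\le d-1$, and there are at most $4^{d-1}$ optimal bases. If $a$ is maximized on a face of dimension $d-1$, then $\sum_s(|T_s|-1)=d-1$, and no element of a tie class lies in the closure of the elements of larger value.*

*Proof.* Spanning trees of the classes form a forest whose differences are orthogonal to $a$. This forest has at most $d-1$ edges, so at most $2d-2$ elements are tied. The optimal bases form a face of the basis polytope, and hence are connected by exchanges of tied elements. They therefore agree on all other elements, so there are at most $4^{d-1}$ of them.

In the last case, the differences of the exchanged pairs span a space of dimension $d-1$. These pairs thus contain a forest with $d-1$ edges, which must span every class. This gives the equality, and shows that each tied element $j$ lies in some optimal basis $B$. If the elements of larger value spanned $j$, one of them, say $k$, would lie outside $\operatorname{cl}(B-j)$. Then $B-j+k$ would be a better basis. □

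We need the partition theorem of Yao and Yao [20], in the version of Lehec [12]. Given a finite Borel measure on $\mathbb R^q$ that vanishes on hyperplanes, space can be partitioned into $2^q$ cones of equal measure with a common apex, so that every closed halfspace containing the apex contains one of the cones. We use its discrete form.

**Proposition 2.3** *For every nonempty finite $Y\subset\mathbb R^q$ there are a point $z_0$ and $2^q$ subsets of $Y$, each of size at least $|Y|/2^q$, such that every open halfspace containing $z_0$ contains one of the subsets.*

*Proof.* Spread unit mass on the ball of radius $\eta$ about each point of $Y$, and apply the theorem. Assign to each cone the points whose balls it meets. The apex lies in the convex hull of the balls. So we can let $\eta\to0$ along a sequence on which the subsets are constant and the apexes converge to a point $z_0$.

Let $H$ be an open halfspace containing $z_0$. For small $\eta$, the parallel closed halfspace bounded at the apex lies in $H$, at distance more than $\eta$ from the boundary of $H$. It contains a cone, and so $H$ contains the corresponding subset. □

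The next lemma is the main tool. It counts optima of linear programs whose violated constraints may be numerous but have bounded rank, and it is a matroid analogue of Clarkson's bound on local minima [4]. The first part uses Lovász's tensor argument for set pairs [13], which Alon and Kalai [1] applied to the upper bound theorem. The second part uses the Yao–Yao theorem in the manner of Alon, Pach, Pinchasi, Radoičić and Sharir [2].

**Lemma 2.4** *Let $E$ be an affine space of dimension $q\ge1$. Let $\ell$ and $f_{h,j}$, for $1\le h\le q$ and $j\in N$, be affine functions on $E$, and put $X_h(x):=\{j:f_{h,j}(x)>0\}$. Let $Z\subset E$ be a finite set on which $\ell$ is injective. Suppose each $x\in Z$ comes with elements $j_1(x),\dots,j_q(x)$ such that*

*(a) $j_h(x)\notin\operatorname{cl}X_h(x)$ for every $h$;*

*(b) for every $z\in E$ with $\ell(z)>\ell(x)$, there is an $h$ with $j_h(x)\in X_h(z)$.*

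*Then $|Z|\le r^q$ if $M$ is representable, and $|Z|\le r^{3q^2}$ in general.*

*Proof.* Suppose first that vectors $v_j\in K^r$ represent $M$ over a field $K$. By (a), for each $z\in Z$ and each $h$ there is a linear functional $\varphi_{h,z}$ that vanishes on the $v_j$ with $j\in X_h(z)$ but not on $v_{j_h(z)}$. Consider the $Z\times Z$ matrix with entries
$$\prod_{h=1}^q\varphi_{h,z}\big(v_{j_h(x)}\big)=\Big(\bigotimes_h\varphi_{h,z}\Big)\Big(\bigotimes_hv_{j_h(x)}\Big).$$
Its rank is at most $r^q$. Its diagonal entries are nonzero, and by (b) the entry vanishes whenever $\ell(z)>\ell(x)$. So the matrix is nonsingular, and $|Z|\le r^q$.

Now let $M$ be arbitrary. Call a sequence $x_1,\dots,x_k$ in $Z$ an *$h$-chain* if $j_h(x_\alpha)\in X_h(x_\beta)$ whenever $\alpha<\beta$. By (a), each $j_h(x_\beta)$ lies outside the closure of the preceding elements $j_h(x_\alpha)$, so $k\le r$. For nonempty $Y\subseteq Z$, let $m_h(Y)$ be the greatest length of an $h$-chain in $Y$, and put $\mu(Y):=\prod_hm_h(Y)\le r^q$. It suffices to prove by induction that
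$$\mu(Y)\ge|Y|^{1/(3q)}.$$

This is clear if $|Y|=1$. Otherwise let $Y^+$ consist of the $\lfloor|Y|/2\rfloor$ points with largest $\ell$, and put $Y^-:=Y\setminus Y^+$. Apply Proposition 2.3 to $Y^+$. The point $z_0$ satisfies $\ell(z_0)\ge\min_{Y^+}\ell$, since otherwise an open halfspace containing $z_0$ would miss $Y^+$.

By (b), each $x\in Y^-$ therefore has an $h$ with $f_{h,j_h(x)}(z_0)>0$. This function is then positive on one of the $2^q$ subsets. Choosing the most frequent combination of index and subset, we obtain an index $h$ and sets $Y_1\subseteq Y^-$, $Y_2\subseteq Y^+$ such that
$$j_h(x)\in X_h(z)\ \text{ for all }x\in Y_1,\ z\in Y_2,\qquad |Y_1|,|Y_2|\ge\frac{|Y|}{3q2^q}\ge\frac{|Y|}{8^q}.$$

An $h$-chain in $Y_1$ followed by one in $Y_2$ is an $h$-chain. So $m_h(Y)\ge2m_h(Y_i)$ for some $i\in\{1,2\}$. The other factors of $\mu$ are monotone under inclusion, and hence
$$\mu(Y)\ge2\mu(Y_i)\ge2(|Y|/8^q)^{1/(3q)}=|Y|^{1/(3q)}.\qquad\square$$

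We now count facets. The choice of sign in the proof follows Seidel's argument for the upper bound theorem [18].

**Lemma 2.5** *Let $d\geq2$, let $w$ be generic, and suppose $\mathcal P^M_w$ has dimension $d$. Then its number of facets is $O(n^{2d-3}r^{1/3})$ and $O(n^{d-1}r^{12(d-1)^2})$. If $M$ is representable, it is also $O(n^{d-1}r^{d-1})$.*

*Proof.* Let $F$ be a facet with outer normal $a$. The direction space of $F$ is spanned by differences $w(i)-w(j)$. Choose $d-2$ independent ones, and let $\pi$ be the projection onto their orthogonal complement, a plane containing $a$. Then $\pi(F)$ is the edge of the polygon $\mathcal P^M_{\pi w}$ with outer normal $a$. There are $O(n^{2d-4})$ such projections, and by Dey's theorem (Example 1.1) each polygon has $O(nr^{1/3})$ edges. This proves the first bound.

For the other bounds, choose $g\in\mathbb R^d$ orthogonal to no facet normal, and scale the normals so that $g\cdot a=\pm1$. At the cost of a constant factor, consider only facets with a given sign $\sigma=g\cdot a$ and given class sizes $|T_1|,\dots,|T_t|$. By Proposition 2.2, the number of tied elements is $m:=d-1+t\le2d-2$. On the $m$-dimensional affine space
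$$A:=\{(a,\tau)\in\mathbb R^d\times\mathbb R^t:g\cdot a=\sigma\}$$
define $f_{s,j}(a,\tau):=a\cdot w(j)-\tau_s$.

A facet $F$ gives a point $x_F=(a,\tau)\in A$, where $a$ is its normal and $\tau_s$ is the common value on $T_s$. The ties determine $a$ up to scale. So $x_F$ is the only common zero in $A$ of the $m$ functions $f_{s,j}$ with $j\in T_s$, and these functions are affine coordinates on $A$. Fix an affine function $\ell$ taking distinct values at the points $x_F$, and expand
$$\ell-\ell(x_F)=\sum_s\sum_{j\in T_s}\lambda_{s,j}f_{s,j}.\tag{2}$$
For each $F$, one of $\ell$ and $-\ell$ has at most $m/2$ negative coefficients. By symmetry it suffices to count the facets for which $\ell$ does.

Call the pairs $(s,j)$ with $\lambda_{s,j}<0$ the *anchors* of $F$, and group the facets by their sets of anchors. There are $O(n^k)$ groups with $k$ anchors. Fix one such group. Its points $x_F$ lie in the subspace $E\subseteq A$ on which the anchor functions vanish, which has dimension $q:=m-k\ge1$.

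Within the group, the number of non-anchors in each class does not depend on $F$. So we can list the non-anchors of $F$ as $(s_h,j_h(x_F))$ for $h=1,\dots,q$, with $s_h$ independent of $F$. Apply Lemma 2.4 to the functions $f_{s_h,j}$ on $E$. Condition (a) is the last assertion of Proposition 2.2. Condition (b) follows from (2), because on $E$ the terms with negative coefficients vanish.

Thus the group has at most $r^{3q^2}\le r^{12(d-1)^2}$ facets, and at most $r^{m-k}$ if $M$ is representable. Summing over $k\le m/2\le d-1$ gives the second bound. Since $r\le n$, in the representable case the sum is
$$O\big(n^{\lfloor m/2\rfloor}r^{\lceil m/2\rceil}\big)=O(n^{d-1}r^{d-1}).\qquad\square$$

For uniform matroids only $t=1$ occurs, and the last display recovers the Clarkson–Shor bound of Example 1.2.

*Proof of Theorem 1.5.* By Proposition 2.1 we may assume that $w$ is generic. If $\mathcal P^M_w$ has dimension less than $d$, then all bases are optimal for some $a\ne0$, so there are $O(1)$ of them by Proposition 2.2. Otherwise, every vertex and every edge lies in a facet, and each facet has $O(1)$ vertices by the same proposition. So the bounds of Lemma 2.5 hold for both vertices and edges. □

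## 3 Proof of the main theorem

For part 1, we cover the normal cones of all vertices by few planes, and construct in each plane only those boundaries across which the optimal basis changes. We start with a single plane.

**Proposition 3.1** *Let $w':N\to\mathbb R^3$ be generic, and let $Q\subset\mathbb R^2$ be a convex polygon with $O(1)$ edges. For $t\in\mathbb R^2$ put $f_j(t):=w'(j)\cdot(t,1)$, and when these values are distinct let $B(t)$ be the optimal basis. With $O(n^3(r^{1/3}+\log n))$ operations and queries, one can produce a sequence of bases containing every $B(t)$ with $t\in\operatorname{int}Q$. The first basis is given explicitly, and each later one by a single exchange.*

*Proof.* On the line $L_{ij}:=\{t:f_i(t)=f_j(t)\}$, every other element $k$ satisfies $f_k>f_i$ on an open half-line. The $n-2$ endpoints of these half-lines are distinct, and cut $L_{ij}$ into intervals. On each interval the set $X:=\{k:f_k>f_i\}$ is constant. Let $I$ be a maximal independent subset of $X$. Call the interval *active* if $I+i$ and $I+j$ are independent and $I+i+j$ is dependent.

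Crossing an interval at a point on no other line transposes $i$ and $j$ in the greedy order. The greedy algorithm accepts an element exactly when the earlier ones do not span it. Hence $B(t)$ changes by the exchange of $i$ and $j$ if the interval is active, and does not change otherwise.

To find the active intervals on $L_{ij}$, sort the endpoints and halve the list of intervals recursively. For the current range, maintain a maximal independent subset of the elements that belong to $X$ throughout the range. On passing to one half, every element that joins this set has its endpoint inside the parent range. So the independent set can be extended with at most one query per such endpoint, and the additions are undone on return. At each single interval, three more queries decide whether it is active. This costs $O(n\log n)$ per line and $O(n^3\log n)$ in all, and yields $O(n^3)$ active intervals.

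Suppose the closures of active intervals on two distinct lines meet at $t$. Then the face of $\mathcal P^M_{w'}$ maximizing $(t,1)$ contains two independent directions. By Lemma 2.5 with $d=3$, there are $O(n^3r^{1/3})$ such points; if the polytope is not full-dimensional, there is at most one. By Proposition 2.2, at most three lines pass through any point. So $O(n^3r^{1/3})$ pairs of closed active intervals meet.

The algorithm of Chazelle and Edelsbrunner [3] constructs the subdivision formed by $S$ segments with $K$ intersections in time $O(S\log S+K)$. Apply it to the edges of $Q$ and the active intervals clipped to $Q$. The basis $B(t)$ is constant on each face, and adjacent faces differ by a known exchange. One greedy computation, followed by a depth-first traversal of the faces, gives the sequence. □

For $\delta>0$, consider the hyperplanes
$$\{a:a\cdot(w(i)-w(j))=\delta\}\quad(w(i)\ne w(j)),\qquad\{a:a_k=\pm1\}\quad(1\le k\le d).$$
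Call a *test plane* any intersection of $d-2$ of them with independent normals, at least one being of the second kind. There are $O(n^{2d-6})$ test planes.

**Lemma 3.2** *Let $d\ge3$, let $w$ be arbitrary, and let $\delta$ be sufficiently small. Then every vertex $u$ of $\mathcal P^M_w$ is the unique maximizer of some $a\in[-1,1]^d$ lying on a test plane.*

*Proof.* Let $B$ be a basis with $w(B)=u$. Some facet $D$ of the cube $[-1,1]^d$ contains a functional uniquely maximized at $u$. Hence, for small $\delta$, the polytope
$$C:=\{a\in D:a\cdot(w(i)-w(j))\ge\delta\text{ for all exchange pairs }(i,j)\text{ of }B\text{ with }w(i)\ne w(j)\}$$
is nonempty. By (1), every $a\in C$ is uniquely maximized at $u$. A vertex of $C$ lies on $d$ of our hyperplanes with independent normals, one of which contains $D$. Discarding two of the others gives a test plane. □

Both algorithms below use a generic perturbation $\tilde w$ of $w$, simulated symbolically as in [8]. We treat $\delta$ and the $nd$ perturbations of the coordinates as infinitesimals, each smaller than every power of the preceding one. Every geometric test is the sign of a polynomial of bounded degree in $O(1)$ of these quantities, so the overhead is constant. The run agrees with one for suitably small real values, which can be chosen so that the coordinates of $\tilde w$ are algebraically independent over the field generated by $\delta$ and the coordinates of $w$. The oracle for $c$ is always given the unperturbed sum $w(B)$.

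*Proof of Theorem 1.4.* For part 1, process each test plane that meets the open cube $(-2,2)^d$. Parametrize it as $a(t)=t_1b_1+t_2b_2+b_0$. The plane avoids the origin, so $b_0,b_1,b_2$ are linearly independent, and the weighting
$$w'(j):=(b_1\cdot\tilde w(j),\ b_2\cdot\tilde w(j),\ b_0\cdot\tilde w(j))$$
is generic. Apply Proposition 3.1 to $w'$ and $Q:=\{t:a(t)\in[-2,2]^d\}$. Along the resulting sequence, update $w(B)$ in constant time per exchange and evaluate $c(w(B))$. Record the plane and the position of the best value found. At the end, repeat the computation for that plane to recover the basis. The total cost is
$$O(n^{2d-6})\cdot O\big(n^3(r^{1/3}+\log n)\big).$$

To verify correctness, let $u$ be a vertex of $\mathcal P^M_w$. By Lemma 3.2, for some test plane there is a nonempty open set of $t\in Q$ such that $a(t)$ is uniquely maximized at $u$. For a sufficiently small perturbation, the basis $B(t)$ at some such $t$ satisfies $w(B(t))=u$. So $c$ is evaluated at every vertex, and by convexity the basis returned is optimal.

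For parts 2 and 3, we search the graph of $\mathcal P^M_{\tilde w}$, starting from the basis that maximizes the first coordinate. At a vertex $\tilde w(B)$, find all exchange pairs with at most $nr$ queries. By (1), the incident edges lie along the extreme rays of the pointed cone generated by the vectors $\tilde w(j)-\tilde w(i)$. One linear program finds a hyperplane meeting all rays of this cone, in time $O(nr)$ by [14].

In fixed dimension, the $h$ extreme points of a set of $m$ points can be found in time $O(mh)$ [5]. So the extreme rays are found in time $O(nr)$ each. By genericity, the differences of distinct pairs are not parallel. Hence the edge in direction $\tilde w(j)-\tilde w(i)$ ends at $\tilde w(B-i+j)$. Visited bases are stored in a trie, at cost $O(n)$ per lookup.

The search thus takes $O(nr)$ operations and queries per vertex and per edge. As shown in the proof of Theorem 1.5, there are $O(n^{d-1}r^{12(d-1)^2})$ vertices and edges, and $O(n^{d-1}r^{d-1})$ if $M$ is representable. This gives both bounds. By Proposition 2.1, the visited basis with largest $c(w(B))$ is optimal. □

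## 4 Proof of the lower bound

We take a direct sum of planar examples. The planar bound is due to Eppstein [9], and we include a version of his construction for completeness.

**Proposition 4.1** *For all $k,m\ge1$ there is a transversal matroid of rank $k^3$ on $8mk^3$ elements, with values $\xi_et+\zeta_e$ depending on $t\in\mathbb R$, whose maximum basis value has more than $mk^4$ linear pieces.*

*Proof.* The elements are the tuples $(\beta,x,y,\sigma)$ with $1\le\beta\le m$, $1\le x\le2k$, $1\le y\le2k^2$ and $\sigma\in\{0,1\}$. For a small $\varepsilon>0$, give such an element the value
$$\beta t-\beta^2+\varepsilon(xs_\beta-y),\qquad s_\beta:=4k(t-2\beta).$$
Then perturb all coefficients generically, by a much smaller amount. Take the transversal matroid of the $k^3$ sets
$$S_{x,y}:=\{(\beta,\ x+i,\ y+i^2,\ i\bmod2):1\le\beta\le m,\ 0\le i\le k\},\qquad1\le x\le k,\quad1\le y\le k^2.$$

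For $t\in[2\beta,2\beta+\frac12]$, the best element of each set has first coordinate $\beta$. Its index $i$ maximizes $is_\beta-i^2$, up to the perturbation. So at any such $t$ the best indices of all the sets lie among two consecutive integers. The best elements are then distinct: those with equal indices differ in position, and the others differ in parity. They therefore form an optimal basis.

For each $\beta$ and each $0\le i<k$, all $k^3$ sets switch from index $i$ to $i+1$ near $s_\beta=2i+1$. By genericity they do so at distinct times. This gives $mk^4$ breakpoints. □

*Proof of Theorem 1.6.* Put $p:=d-1$. We may assume $n\ge8p$. Let
$$k:=\max\{1,\lfloor(r/8p)^{1/3}\rfloor\},\qquad m:=\lfloor n/(8pk^3)\rfloor\ge1,$$
and let $M$ be the direct sum of $p$ copies of the matroid of Proposition 4.1. It is transversal, hence representable over $\mathbb R$. It has at most $n$ elements and rank $pk^3\le r$.

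Give element $e$ of copy $s$ the weight with coordinate $s$ equal to $\xi_e$, coordinate $d$ equal to $\zeta_e$, and all other coordinates zero. Maximizing $(t_1,\dots,t_p,1)$ splits into $p$ independent problems. If each $t_s$ is interior to a linear piece, the maximizer is a vertex whose first $p$ coordinates are the slopes of those pieces. So there are at least $(mk^4)^p=\Omega(n^pr^{p/3})$ vertices.

Finally, suppose that $P:=\mathcal P^M_w$ has $V\ge2$ vertices. Take the origin in the relative interior of $P$. It suffices to define convex functions on the span of $P$, since they extend to $\mathbb R^d$ by projection. Let $\gamma$ be the gauge function of $P$. For each vertex $u$, choose a functional $a_u$ uniquely maximized at $u$, with $a_u\cdot u$ so slightly above $1$ that the caps $\{x\in P:a_u\cdot x>1\}$ are pairwise disjoint.

The convex function $c_u(x):=\max\{\gamma(x),a_u\cdot x\}$ is uniquely maximized over $P$ at $u$. It differs from $\gamma$ only on rays through the boundary points of $P$ in the cap of $u$. So each evaluation distinguishes at most one $c_u$ from $\gamma$. An algorithm making fewer than $V-1$ evaluations on $\gamma$ gives the same answer for two of the functions $c_u$, and is wrong for one of them. □
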